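\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\def\be{\begin{equation}} \def\fe{\end{equation}}
\def\bv{{\bm v}} \def\bp{{\bm p}} \def\bn{{\bm n}} \def\bj{{\bm j}}
\def\bz{{\bm z}} \def\bx{{\bm x}} \def\ba{{\bm a}} \def\bee{{\bm e}}
\def\bg{{\bm g}} \def\bh{{\bm h}} \def\bF{{\bm F}} \def\bM{{\bm M}}
\def\bT{{\bm\Theta}} \def\bxi{{\bm\xi}} \def\bnu{{\bm\nu}}
\def\ve{\varepsilon} \def\vp{\varphi} \def\C{{\cal C}}
\def\dv{\mathop{\rm div}} \def\cl{\mathop{\rm curl}}

\begin{document}

\title{\bf Normal circulation and drag on a slowly drifting vortex\\
in dissipative multi-constituent superfluid mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.\ } The lift on a vortex in a perfect
multiconstituent fluid depends on normal circulations that the perfect
theory cannot determine. Viscous two-fluid calculations indicate that the
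drag and Iordanskii coefficients vanish logarithmically as the drift through
the normal fluid tends to zero. It is shown here, for steady solutions of the
nonlinear relativistic equations that obey bounds of Oseen type, that this
conclusion generically fails in the presence of a counterflow. For weak
counterflow an explicit force formula, independent of the core, is obtained
for any number of superfluid and normal constituents. In a $^3$He--$^4$He
mixture the limiting drag coefficient is of first order in the counterflow,
varies as the square root of viscosity over diffusivity, and has principal
values in the ratio $1:\sqrt3$. In the Landau model it is of second order, is
independent of the viscosity, and is $1/\sqrt2$ times the magnitude of a
surviving Iordanskii coefficient.

\section{Introduction}

A straight vortex with direction $\bz$ and circulation $\kappa$, held in a
perfect stream of density $\bar\rho$ and velocity $\bar\bv$, feels the
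Joukowski lift $\kappa\bar\rho\,\bar\bv\times\bz$ per unit length. Carter,
Langlois and Prix~\cite{CLP} extended this to relativistic perfect fluids
with several irrotational constituents, obtaining
\be \bF=\sum_X \C^X\,\bar\bn_X\times\bz\,,\label{clp}\fe
where $\C^X$ is the momentum circulation and $\bar\bn_X$ the asymptotic
current of constituent $X$. Superfluid circulations are quantised. The values
taken by the normal ones in a real steady flow were left open, and it is on
these that the dispute~\cite{SS,TAN} over the Iordanskii force~\cite{Iord}
turns.

The best available answer is due to Thouless, Geller, Vinen, Fortin and
Rhee~\cite{TGVFR} and to Sonin~\cite{Sonin}, building on Hall and
Vinen~\cite{HV}. Let $\eta$ be the viscosity and $L$ the logarithm of the
ratio of the Oseen length to the core size. Viscosity screens the core, so
that for large $L$ the drag coefficient is $4\pi\eta/L$ and the Iordanskii
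coefficient is of order $1/L^2$. Both vanish in the limit of slow drift,
which leaves the purely superfluid force of Thouless, Ao and Niu~\cite{TAN}.
That prescription is currently used for slow vortices in relativistic
models~\cite{GAH}. These calculations expand about a fluid at rest with one
normal constituent. A later far field analysis~\cite{SC} keeps only the
irrotational part of the normal flow.

The present work allows a superflow relative to the normal fluid, such as a
pinned vortex is exposed to. This counterflow combines with the $1/r$ field
of the vortex to modulate the composition and the thermal momentum, and the
modulation competes with viscosity on every scale. The consequence is that
the drag coefficient has a positive lower bound (Section 4). For weak
counterflow, $4\pi\eta/L$ is replaced by $4\pi\eta\,\Gamma\coth(\Gamma L)$
with an explicit matrix $\Gamma$, and the normal circulation is determined
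(Section 5). Resistance due to flow through a modulated entropy per particle
is known in electron hydrodynamics~\cite{AKS}; here the vortex supplies the
modulation.

The results are proved, with error bounds, for every steady flow that
satisfies the conditions of Section 3. As in the work cited above, the
existence of the steady flow is assumed.

\section{Dissipative multiconstituent fluid dynamics}

We work in flat spacetime, with unit speed of light and uncharged
constituents. As in~\cite{CLP}, the currents and momenta are related through
a pressure function,
\be \delta\Psi=-\sum_X n_X^\nu\,\delta p^X_\nu\,.\label{psi}\fe
The label $X$ is written $S$ for a superfluid and $N$ or $M$ for a normal
constituent. All the $n_N^\nu$ are parallel to one unit vector $u^\nu$. One
normal constituent, labelled s, is the entropy, with current $s^\nu$ and
momentum $\Theta_\nu$. The others are called solutes. Put
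$\mu_N=-u^\nu p^N_\nu$, so that $\mu_{\rm s}$ is the temperature $T$. Only
the total momentum density of comoving constituents matters, so we may assign
$p^N_\nu=\mu_Nu_\nu$ to the solutes.

Dissipation is included in Eckart's form~\cite{Eck}:
\begin{gather}
T^\mu{}_\nu=\sum_X n_X^\mu p^X_\nu+\Psi\delta^\mu_\nu-\tau^\mu{}_\nu\,,\qquad
\tau^{\mu\nu}=2\eta\sigma^{\mu\nu}+\zeta\perp^{\mu\nu}\!\nabla_\rho u^\rho
-2q^{(\mu}u^{\nu)},\nonumber\\
q^\mu=\sum_N\mu_Nj_N^\mu\,,\qquad
j_N^\mu=-\sum_MD_{NM}\perp^{\mu\nu}\!
(\nabla_\nu\mu_M+\mu_Mu^\rho\nabla_\rho u_\nu)\,.\label{model}
\end{gather}
Here $\perp^{\mu\nu}$ projects orthogonally to $u^\nu$, $\sigma^{\mu\nu}$ is
the shear, $\eta>0$, $\zeta\ge0$, and $D_{NM}$ is symmetric and positive
definite. The field equations are
$$\nabla_\mu T^\mu{}_\nu=0\,,\qquad \nabla_\mu n_S^\mu=0\,,\qquad
\nabla_{[\mu}p^S_{\nu]}=0\,,$$
together with $\nabla_\mu(n_N^\mu+j_N^\mu)=0$ for each solute. They imply
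\be \sum_N\big(2n_N^\mu\nabla_{[\mu}p^N_{\nu]}+p^N_\nu\nabla_\mu n_N^\mu\big)
=\nabla_\mu\tau^\mu{}_\nu\,,\label{normal}\fe
whose contraction with $u^\nu$ is the entropy law
\be \nabla_\mu(s^\mu+j_{\rm s}^\mu)={\cal R}\,,\quad
T{\cal R}=2\eta\sigma^{\mu\nu}\sigma_{\mu\nu}+\zeta(\nabla_\mu u^\mu)^2
+\sum_{N,M}(D^{-1})^{NM}j_N^\mu j_{M\mu}\,.\label{ent}\fe

We consider flows that are stationary in the vortex frame and confined to the
orthogonal plane, with polar coordinates $r,\vp$. Bold symbols are vectors in
that plane, $\bv$ is the normal velocity, and $n_N$, $s$ now denote time
components. Each $p^S_0$ is uniform, so the local state is
$y=(\bp^S,\bv,\mu_N)$. A bar marks an asymptotic value and $\delta$ the
deviation from it. The drift and the counterflow are measured by
$$U=|\bar\bv|\,,\qquad w=\max_S|\bar\bp^S|\,.$$
The Bernoulli energies $E_N=-p^N_0$ equal $u^0\mu_N$ for solutes and
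$T/u^0+\bv\cdot\bT$ for the entropy. Their linearisations, and the associated
pressure, are
$$m_N=\delta\mu_N\ \ \hbox{(solutes)},\qquad
m_{\rm s}=\delta T+\bar\bT\cdot\delta\bv\,,\qquad P=\sum_N\bar n_Nm_N\,.$$

We use $\bp^S,\bv,m_N$ as independent variables. Constant coefficients, namely
$\bar n_N$, $\eta$, $D$ and partial derivatives, are evaluated on the
background with $\bar\bv$ replaced by zero, which alters them by $O(U)$.
Cross differentiation of (\ref{psi}) shows that $\partial\bn_S/\partial\bv$
is the transpose of $-\bar s\,\partial\bT/\partial\bp^S$. By isotropy there
are therefore scalars $\varrho_S$ such that
\be \frac{\partial\bn_S}{\partial\bv}=\varrho_S{\bf 1}+O(w^2)\,,\qquad
\bar s\frac{\partial\bT}{\partial\bp^S}=-\varrho_S{\bf 1}+O(w^2)\,.
\label{iso}\fe
Similarly each matrix ${\sf A}_{SS'}=\partial\bn_S/\partial\bp^{S'}$ is a
multiple of ${\bf 1}$ up to $O(w^2)$. The derivatives
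$\partial\bn_S/\partial m_N$ and $\partial n_N/\partial\bp^S$ are $O(w)$, and
$\bar\bT=O(w+U)$.

The force will depend on the quantities
\be {\sf Q}=\bar s\sum_S\C^S\frac{\partial\bT}{\partial\bp^S}\,,\quad
\bg_N=\sum_S\C^S\frac{\partial n_N}{\partial\bp^S}\,,\quad
G=D^{-1}-\frac{D^{-1}\bar n\,\bar n^{\sf T}D^{-1}}
{\bar n^{\sf T}D^{-1}\bar n}\,,\label{coef}\fe
where $\C^S=\oint\bp^S\cdot d\bx$ and $\bar n$ is the column with entries
$\bar n_N$. The matrix $G$ is non-negative, and $G\bar n=0$. Let $Q_1,Q_2$ be
the eigenvalues of the symmetric part of ${\sf Q}$.

We call the fluid \emph{mixed} if it has solutes and \emph{pure} otherwise;
in the pure case $G=0$. Define a non-negative symmetric $2\times2$ matrix
$\Gamma$, and a parameter $\ve$, by
\begin{align}
\Gamma^2&=\frac1{64\pi^2\eta}\sum_{N,M}G^{NM}
\big(3\,\bg_N\!\cdot\bg_M\,{\bf 1}-2\,\bg_N\otimes\bg_M\big),&
\ve&=w+\frac1L\quad\hbox{(mixed)},\label{Gmix}\\
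\Gamma&=\frac{|Q_1-Q_2|}{8\sqrt2\,\pi\eta}\,{\bf 1}\,,&
\ve&=w^2+\frac1L\quad\hbox{(pure)},\label{Gpure}
\end{align}
where $L=\ln(1/U)$. In both cases $\Gamma=O(\ve)$, and its two eigenvalues
differ by at most a factor $\sqrt3$.

\section{Specification of force on vortex}

The unit of length is a radius outside which the fluid description holds.
With $\bnu$ the outward normal to a circle about the core, the force per unit
length and its superfluid Magnus part are
$$F_i=-\oint T^j{}_i\,\nu_j\,ds\,,\qquad
\bM=\sum_S\C^S\,\bar\bn_S\times\bz\,.$$
Write $\langle f\rangle_r$ for the mean of $f$ on the circle of radius $r$,
and $[f]_r$ for the mean of $|f|$ on the annulus $r<|\bx|<er$. We consider
smooth solutions in $r\ge1$ that satisfy the following conditions with a
fixed constant $K$.
\begin{enumerate}
\item[(i)] The states lie in a fixed compact convex set on which all
constitutive functions are smooth. The background is subcritical: the matrix
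${\bm k}\cdot{\sf A}_{SS'}{\bm k}$ is positive definite, uniformly for unit
vectors ${\bm k}$.
\item[(ii)] Inside the Oseen length, $1\le r\le1/U$,
\begin{gather*}
|\delta\bp|+r|\nabla\bp|\le K/r\,,\qquad |P|+r|\nabla P|\le KU/r\,,\\
|\bv|+|m|+r|\nabla\bv|+r|\nabla m|\le KU\,.
\end{gather*}
\item[(iii)] For $r\ge1/U$ the function
$H=(|\delta\bp|+|\delta\bv|+|m|)/U+(|P|+|\nabla y|)/U^2$ satisfies $H\le K$
and $U^2\int H^4\le K$.
\item[(iv)] No net flux of particles or energy crosses $r=1$, and the outward
entropy flux there is non-negative. The total entropy production $\dot S$,
including that flux, satisfies $|\langle\bv\rangle_1|^2/K\le\dot S\le KU^2$.
\end{enumerate}
Conditions (ii) and (iii) give the orders of magnitude of a vortex field
superposed on a classical Oseen flow, wake included. Condition (iv) says that
the core is passive and that normal fluid cannot cross it without friction.
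Nothing else is assumed about the core. Constants implied by $O$ and
$\lesssim$ depend only on $K$, the $\C^S$ and the data in (i).

For any field $\ba$ and constant vectors $\bn,\bee$ one has
\be \oint\big[(\bn\cdot\bnu)(\ba\cdot\bee)-(\bee\cdot\bnu)(\ba\cdot\bn)\big]ds
=-\bee\cdot(\bn\times\bz)\oint\ba\cdot d\bx\,.\label{id}\fe
This yields a version of Oswatitsch's relation~\cite{Osw} between drag and
entropy. With $\beta^\nu=u^\nu/T$ and $j_S^\nu=0$, consider the current
$$J^i=s^i+j_{\rm s}^i+\bar\beta^\nu T^i{}_\nu
-\sum_{X\ne{\rm s}}\bar\beta^\nu\bar p^X_\nu\,(n_X^i+j_X^i)\,.$$
By (iv) its flux through a large circle tends to
$\dot S-\bar\beta^0\bar\bv\cdot\bF$. Since
$\beta^\nu\tau^i{}_\nu=q^i/T$, its dissipative terms cancel to first order.
By (\ref{psi}) it therefore equals
$$\hbox{const}+\sum_X(\bar n_X^i\bar\beta^\nu-\bar\beta^i\bar n_X^\nu)\,
\delta p^X_\nu+O(|\delta y|^2+|\nabla y|^2)\,.$$
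The normal terms in the sum vanish, and by (\ref{id}) the superfluid terms
have flux $-\bar\beta^0\bar\bv\cdot\bM$. By (iii) the flux of the remainder
tends to zero along a sequence of radii. Thus, exactly,
\be \dot S=\bar\beta^0\,\bar\bv\cdot(\bF-\bM)\,.\label{osw}\fe

Define $d$ by $\dot S=d^2U^2$. Korn's inequality~\cite{KO} states that
$\|\nabla{\bm f}\|_2\lesssim\|\partial_{(i}f_{j)}\|_2$ for fields of bounded
support outside a disc. We apply it to $\delta\bv$ times a distant cut-off,
which can be removed because $\delta\bv\in L^4$. The relativistic corrections
to the shear are $O(U|\nabla\bv|)$ and can be absorbed. With (\ref{ent}), (ii)
and (iii), this gives
\be \|\nabla f\|_2\lesssim dU\,,\qquad\|f\|_4\lesssim U^{1/2}
\qquad\hbox{for } f=\delta\bv,\ m\,.\label{norms}\fe
We shall use the standard estimate (see e.g.~\cite{KR})
\be |\langle f\rangle_r-\langle f\rangle_R|\le
\|\nabla f\|_2\,\big|\ln(R/r)/2\pi\big|^{1/2}.\label{cap}\fe
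Let $\theta\le1/e$. Any $f$ obeying (\ref{norms}) has mean $O(\theta U)$ on
some circle of radius $R\sim1/\theta^2U$. Then (\ref{cap}) and Poincar\'e's
inequality give
\be |\langle f\rangle_r|+[f]_r\lesssim U\big(d\,|\ln\theta|^{1/2}+\theta\big)
\qquad\hbox{at } r=\theta/U\ge1\,.\label{log}\fe

\section{Coupling of vortex field to normal flow}

For fields ${\bm f}_S$ in the plane, let ${\cal P}{\bm f}$ be the gradients
$\nabla\phi^S$ that solve
$\dv\sum_{S'}{\sf A}_{SS'}\nabla\phi^{S'}=\dv{\bm f}_S$. By (i), ${\cal P}$
is a smooth Fourier multiplier of degree zero. It is therefore bounded on
$L^k$ for $1<k<\infty$, and
$\|{\cal P}{\bm f}\|_4\lesssim\|\dv{\bm f}\|_{4/3}$~\cite{Stein}. The far
field of the vortex is
$$\bp_V=\bp_\circ-{\cal P}({\sf A}\bp_\circ)\,,\qquad
\bp^S_\circ=\C^S\,\bz\times\bx/2\pi r^2\,.$$
It is odd and homogeneous of degree $-1$, and it differs from $\bp_\circ$ by
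a gradient of size $O(w^2/r)$. It produces the modulations
\be \ba=\bar s\sum_S\frac{\partial\bT}{\partial\bp^S}\,\bp^S_V\,,\qquad
b=\cl\ba\,,\qquad
c_N=\sum_S\frac{\partial n_N}{\partial\bp^S}\cdot\bp^S_V\,.\label{abc}\fe

Consider the rest of the superflow, $\bp_*=\delta\bp-\bp_V$. It is a
gradient, while $\delta\bn_S-({\sf A}\bp_V)_S$ is solenoidal with zero flux.
Extend both boundedly into the unit disc, preserving these properties, and
extend $\delta\bv$ and $m$ boundedly, preserving (\ref{norms}). Taylor
expansion of $\bn_S$ then gives
\be \bp_*=-{\cal P}\Big(\frac{\partial\bn}{\partial\bv}\,\delta\bv
+\frac{\partial\bn}{\partial m}\,m+{\bm R}\Big)\,,\label{slave}\fe
where ${\bm R}$ is bounded in the disc and is $O(|\delta y|^2+U|\delta y|)$
outside it.

Call a field \emph{subordinate} if it is $O((1+r)^{-2})$ for $r\le1/U$ and
$O(U^2H)$ beyond. Such a field is the sum of a part with $L^{4/3}$ norm
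$O(1)$ and a part with $L^4$ norm $O(U^{3/2})$. Its image under ${\cal P}$
thus contributes $O(r^{-3/2})$ to the mean $[\,\cdot\,]_r$ for $r\le1/U$.
Since ${\bm R}$ is subordinate, (\ref{norms}) gives
\be [\bp_*]_r\lesssim r^{-3/2}+(U/r)^{1/2}\,,\qquad 1\le r\le1/U\,.
\label{pstar}\fe

In the same range, (ii) and (\ref{model}) give
\begin{align}
&\tau_{ij}=\eta(\partial_iv_j+\partial_jv_i)+\hbox{const}\,\delta_{ij}\dv\bv
+O(U/r^2)\,,\nonumber\\
&\bj_N=-\sum_MD_{NM}\nabla m_M+O(w|\nabla\bv|+U/r^2)\,,\qquad
\nabla E_N=\nabla m_N+O(U/r^2)\,,\nonumber\\
&|\delta n_N-c_N|+|\bar s\,\delta\bT-\ba|\lesssim|\bp_*|+U+r^{-2}\,.
\label{inner}
\end{align}
The spatial part of (\ref{normal}) reads
$$\sum_N\big(n_N\nabla E_N+n_N(\cl\bp^N)\,\bz\times\bv
+\bp^N\dv(n_N\bv)\big)=\dv\tau\,.$$
Let $e\le r_1\le r_2\le1/eU$. Multiply this equation by a solenoidal field
$\bxi$ supported in $r_1/e\le r\le er_2$, with
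$|\bxi|+r|\nabla\bxi|\lesssim1$, and integrate. The terms behave as follows.
\begin{itemize}
\item In the first term $n_N$ can be replaced by $\delta n_N$, since
$\dv\bxi=0$.
\item For solutes the other two terms are $O(U^2/r)$.
\item In the entropy vorticity term, the curl of $\bar s\,\delta\bT-\ba$ is
integrated by parts, using $\nabla(s\,(\bz\times\bv)\cdot\bxi)=O(U/r)$.
\item By (\ref{ent}) the last entropy term gives
$O(\dot S)+\int\bj_{\rm s}\cdot\nabla(\bT\cdot\bxi)$, in which
$|\nabla(\bT\cdot\bxi)|\lesssim w|\nabla\bxi|+r^{-2}$.
\end{itemize}
The resulting errors include $\int(|\bp_*|+U+r^{-2})\,U/r$, which by
(\ref{pstar}) is of order
$${\cal E}=U\big(r_1^{-1/2}+(Ur_2)^{1/2}\big)\,.$$
Hence
\begin{multline}
\int\Big(\eta\nabla\bv:\nabla\bxi+b\,(\bz\times\bv)\cdot\bxi
+\sum_Nc_N\,\bxi\cdot\nabla m_N\Big)\\
=O\Big({\cal E}+\int(w|\nabla m|+w^2|\nabla\bv|)|\nabla\bxi|\Big)\,.
\label{W1}
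\end{multline}

Next take functions $\psi_N$ that are constant for $r\le r_1/e$ and zero for
$r\ge er_2$, with $|\psi|+r|\nabla\psi|\lesssim1$ and
$\sum_N\bar n_N\psi_N=0$. The conservation laws and (iv) give
$\sum_N\int(n_N\bv+\bj_N)\cdot\nabla\psi_N=O(\dot S)$. The uniform part of
$n_N$ drops out, and (\ref{inner}) leaves
\be \sum_N\int\Big(c_N\bv-\sum_MD_{NM}\nabla m_M\Big)\cdot\nabla\psi_N
=O\Big({\cal E}+w\int|\nabla\bv||\nabla\psi|\Big)\,.\label{W2}\fe

So far the counterflow need not be weak, and a first conclusion can be drawn.
Fix the background values of $\bp^S$ and $\mu_N$. Suppose that either $b$ or
some combination $c=\sum k_Nc_N$ with $\sum k_N\bar n_N=0$ is not identically
zero. A non-zero function that is homogeneous of negative degree cannot be
constant along any fixed direction. So there is a test function $\chi$,
supported in $1<r<e$, for which $\int b\,\bar\bv\cdot\nabla\chi$ or
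$\int c\,\bar\bv\cdot\nabla\chi$ has magnitude $\gtrsim U$. By compactness
this holds uniformly in the direction of $\bar\bv$.

Dilate $\bz\times\nabla\chi$, or $k_N\chi$, to the radius
$r_1=r_2=\theta/U$, and use it in (\ref{W1}) or (\ref{W2}). The integral just
considered is scale invariant. Replacing $\bv$ by $\bar\bv$ with the help of
(\ref{log}), and bounding the gradient terms by (\ref{norms}), we get
$$1\lesssim d\,|\ln\theta|^{1/2}+\theta^{1/2}+(U/\theta)^{1/2},$$
with a constant that depends on the background. Fixing a small $\theta$ and
letting $U\to0$ bounds $d$ from below. By (\ref{osw}), \emph{for any
subcritical counterflow that produces such a modulation,}
\be \liminf_{U\to0}\ \bar\bv\cdot(\bF-\bM)/U^2>0\,.\label{pos}\fe

\section{Generalised Joukowski theorem for slow drift}

We now take $\ve$ small and assume that
\be \|\Gamma\|+1/L\ge\ve/K\,.\label{nondeg}\fe
This holds if $w=0$. It also holds for all small $w$ unless the leading
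coefficient of $\Gamma$ in powers of $w$ vanishes. Set
$$r_1=\ve^{-4},\qquad r_2=\ve^4/U\,,\qquad
\Delta=d\,|\ln\ve|^{1/2}+\ve\,.$$
Then ${\cal E}=2\ve^2U$. As $U\le e^{-1/\ve}$, any positive power of $U$ is
negligible beside any power of $\ve$. From (\ref{cap}), (\ref{log}) and (iv),
\be |\langle\bv\rangle_{r_1}|+|\langle\delta\bv\rangle_{r_2}|
+[\delta\bv]_{r_2}+[m]_{r_2}\lesssim U\Delta\,.\label{ends}\fe
In the pure case $m=P/\bar s$. It is then subordinate, and
$\nabla m=O(U/r^2)$ for $r\le1/U$. In both cases, therefore, the terms $wm$
and $w\nabla m$ are either negligible or carry a factor $O(\ve)$.

The estimate of $\bp_*$ can be sharpened at $r_2$. The field
$\bar s\,\delta\bv$ differs from $\delta(s\bv+\bj_{\rm s})$ by a subordinate
field. Extend the latter current into the core with uniform divergence there.
Its divergence is $O(U^2)$ in $L^{4/3}$, because
${\cal R}\lesssim U^2/r^2$ for $r\le1/U$, while beyond that radius
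${\cal R}\lesssim U^4$ and $\int{\cal R}\lesssim U^2$. The isotropic part
$\varrho_S\delta\bv$ of the source in (\ref{slave}) thus contributes only
$O(r_2^{-3/2})$. What remains is $O(\ve)$ times fields that obey
(\ref{norms}), so (\ref{log}) gives
\be [\bp_*]_{r_2}\lesssim\ve U\Delta\,.\label{sharp}\fe

Choose axes along the principal directions of the symmetric part of
${\sf Q}$. By (\ref{iso}), $\ba$ equals ${\sf Q}(\bz\times\bx)/2\pi r^2$ up
to a gradient and a term $O(w^4/r)$. Consequently
\begin{gather}
b=\frac{(Q_1-Q_2)\cos2\vp+O(w^4)}{2\pi r^2}\,,\qquad
\oint\ba\cdot d\bx=\frac{Q_1+Q_2}2+O(w^4)\,,\nonumber\\
c_N=\frac{\bh_N\cdot\bx}{r^2}+O(w^3/r)\,,\qquad
\bh_N=\frac{\bg_N\times\bz}{2\pi}\,,\label{weak}
\end{gather}
where the circulation is taken on a circle. It is independent of the radius,
so $\langle b\rangle_r=0$ exactly.

\medskip\noindent{\bf The momentum flux.}
Let $\bee$ be a unit vector. Let $\omega(r/r_2)$ be a cut-off equal to 1 for
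$r\le r_2$ and to 0 for $r\ge er_2$, and put
$\bxi_0=\bz\times\nabla\big(\omega\,\bz\cdot(\bx\times\bee)\big)$. This field
is solenoidal and even, and equals $\bee$ for $r\le r_2$. Hence
$\bF\cdot\bee=\int T^j{}_i\,\partial_j\xi_0^i$, to which $\Psi$ does not
contribute. We evaluate the other terms up to $O(\ve U\Delta)$, using
(\ref{inner}), (\ref{ends}) and (\ref{sharp}).
\begin{itemize}
\item The terms $n_S^j\bar p^S_i$ give zero by particle conservation. The
terms $\bar n_S^j\delta p^S_i$ give $\bM\cdot\bee$ by (\ref{id}).
\item In $\delta n_S^j\delta p^S_i$, the part quadratic in $\bp_V$ is even
and integrates to zero. The only other part that matters is
$\varrho_S\,\delta v^jp^S_{Vi}$.
\item By (\ref{ent}) the term $sv^j\bar\Theta_i$ gives
$O(\dot S)-\bar\Theta_i\int j^j_{\rm s}\partial_j\xi_0^i$, which is within
the error. So are the solute terms, which give $O(U^2r_2)$.
\item The term $sv^j\delta\Theta_i$ reduces to
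$\bar v^ja_i+\delta v^ja_i$. By (\ref{iso}) its second part cancels
$\sum_S\varrho_S\delta v^jp^S_{Vi}$ up to $O(w^2|\delta\bv|/r)$.
\end{itemize}
Integrate $\bar v^ja_i\partial_j\xi_0^i$ by parts using (\ref{id}), and
replace $\bar\bv$ by $\bv$ in the resulting area integral. This gives
\be (\bF-\bM)\cdot\bee=\tfrac12(Q_1+Q_2)(\bar\bv\times\bz)\cdot\bee-I
+O(\ve U\Delta)\,,\label{flux}\fe
where
$$I=\int_{r>r_2}\big(\eta\nabla\bv:\nabla\bxi_0
+b\,(\bz\times\bv)\cdot\bxi_0\big)\,.$$

\medskip\noindent{\bf The test fields.}
To find $I$ we use the reciprocal method of viscous flow theory, continuing
$\bxi_0$ inwards as an approximate solution of the adjoint equations.
Identify vectors with complex numbers, so that $\bz\times$ becomes
multiplication by $i$, and let ${\sf R}\Phi=i\Phi^*$, which is a reflection.
Put $t=\ln r$, $t_k=\ln r_k$ and $\ell=t_2-t_1=L-8|\ln\ve|$. Let
$\lambda=(Q_1-Q_2)/16\pi\eta$ in the pure case, so that
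$\Gamma=\sqrt2|\lambda|$, and let $\lambda=0$ in the mixed case. Then in both
cases $r^2b=8\eta\lambda\cos2\vp+O(\ve^2)$. Define
$$\Phi(t)=e^{\lambda{\sf R}(t-t_2)}\,
\frac{\sinh\Gamma(t-t_1)}{\sinh\Gamma\ell}\;\bee\,.$$
It satisfies $\Phi(t_1)=0$, $\Phi(t_2)=\bee$ and
\be (\partial_t-\lambda{\sf R})^2\Phi=\Gamma^2\Phi\,,\qquad
(\Phi'-\lambda{\sf R}\Phi)(t_2)=\Gamma\coth(\Gamma\ell)\,\bee\,.\label{ode}\fe
Because $\Gamma\ge\sqrt2|\lambda|$, condition (\ref{nondeg}) gives
$\Phi^{(k)}=O(\ve^kE)$ on $[t_1-1,t_2+1]$, where $E=e^{-k_0\ve(t_2-t)}$ for
some fixed $k_0>0$.

For $t_1\le t\le t_2$ we take
\begin{align*}
\bxi&=\bz\times\nabla\big[r\,{\rm Im}(\Phi e^{-i\vp})
+\tfrac14\lambda r\,{\rm Re}(\Phi^*e^{3i\vp})\big]\\
&=\Phi+\tfrac12\Phi'-\tfrac12\Phi'^*e^{2i\vp}
+\tfrac14i\lambda(2\Phi e^{-2i\vp}-\Phi^*e^{4i\vp})+O(\ve^2E)\,,\\
\Pi&=-(2\eta/r)\,{\rm Re}\big[(\Phi'^*+2i\lambda\Phi)e^{i\vp}
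+i\lambda\Phi^*e^{3i\vp}\big]\,,
\end{align*}
where the remainder in $\bxi$ has zero angular mean. In the mixed case we
also define real functions $\chi_N,W_N,\psi_N$ by
$$\chi_N+iW_N=\tfrac12\int_{t_2}^th_N^*\Phi\,dt
+\tfrac14h_N\Phi e^{-2i\vp}\,,\qquad\psi_N=\sum_MG^{NM}\chi_M\,.$$
These are bounded, since $h_N=O(\ve)$. In the pure case we take $\psi=0$.

The fields are cut off in the two layers of unit width in $t$ that adjoin
this interval. In the outer layer we multiply the stream function, $\chi_N$
and $W_N$ by $\omega$. In the inner layer we take the stream function to zero
and $\chi_N,W_N$ to constants. The gradients of $\chi_N$ and $W_N$ are
$O(\ve/r)$ in both layers. The field $\bxi$ in the inner layer, and
$\bxi-\bxi_0$ in the outer one, are $O(\ve)$ with gradients $O(\ve/r)$. In
particular $\|\nabla\bxi\|_2$ and $\|\nabla\psi\|_2$ are bounded.

Now add (\ref{W1}) and (\ref{W2}). The right side is $O(\ve U\Delta)$. On the
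left, the terms containing $m$ are
$$\sum_N\int\big(c_N\bxi-(D\nabla\psi)_N\big)\cdot\nabla m_N\,.$$
In the pure case they are $O(U/r_1)$. In the mixed case $D\psi-\chi$ is
proportional to $\bar n$, so replacing $D\psi$ by $\chi$ produces only a term
in $\nabla P$, which is again $O(U/r_1)$. Applying $\partial_x+i\partial_y$ to
$\chi_N+iW_N$ shows that
$$c_N\bxi=\nabla\chi_N+\bz\times\nabla W_N+O(\ve^2E/r)$$
between the layers. Within them the discrepancy is $O(\ve/r)$, so its total
$L^2$ norm is $O(\ve)$. Since $\int(\bz\times\nabla W_N)\cdot\nabla m_N=0$,
all the terms containing $m$ amount to $O(\ve U\Delta)$.

The other terms contribute $I+O(\ve U\Delta)$ in the two layers. Between the
layers, integration by parts turns them into
\be \int\bv\cdot{\bm Y}+\int\Pi\dv\bv
+\Big[\oint\bv\cdot(\eta\,\partial_r\bxi-\Pi\bnu)\,ds\Big]_{r_1}^{r_2},
\label{green}\fe
where
$${\bm Y}=-\eta\nabla^2\bxi+\nabla\Pi-b\,\bz\times\bxi+\sum_Nc_N\nabla\psi_N\,.$$
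Let $\simeq$ denote equality up to a term $O(\ve^2E)$ whose angular mean is
$O(\ve^3E)$. The four parts of ${\bm Y}$ are
\begin{align*}
-r^2\nabla^2\bxi&\simeq-\Phi''-2\Phi'^*e^{2i\vp}+2i\lambda\Phi e^{-2i\vp}
-4i\lambda\Phi^*e^{4i\vp},\\
r^2\nabla\Pi/\eta&\simeq-\Phi''+2i\lambda\Phi'^*
+(2\Phi'^*+4i\lambda\Phi)e^{2i\vp}+2i\lambda\Phi e^{-2i\vp}
+4i\lambda\Phi^*e^{4i\vp},\\
-r^2b\,\bz\times\bxi/\eta&\simeq2i\lambda\Phi'^*+2\lambda^2\Phi
-4i\lambda\Phi(e^{2i\vp}+e^{-2i\vp})\,,\\
r^2\textstyle\sum_Nc_N\nabla\psi_N/\eta&\simeq2(\Gamma^2-2\lambda^2)\Phi\,.
\end{align*}
Both sides of the last line vanish in the pure case. In the mixed case it
follows from (\ref{Gmix}) and the angular integral
$$\sum_{N,M}G^{NM}\!\int_0^{2\pi}\!r^2c_N\nabla\chi_M\,d\vp
=\frac\pi4\sum_{N,M}G^{NM}\big(\bh_N\!\cdot\bh_M\,{\bf 1}
+2\,\bh_N\otimes\bh_M\big)\Phi+O(\ve^3E)\,,$$
whose leading term is $4\pi\eta\Gamma^2\Phi$.

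The non-zero harmonics cancel in the sum, and the constant harmonic vanishes
by (\ref{ode}). Thus $r^2{\bm Y}\simeq0$. Splitting $\bv$ into its angular
mean and the remainder, and using Poincar\'e's inequality on circles, we
obtain
$$\Big|\int\bv\cdot{\bm Y}\Big|\lesssim\ve^3U\!\int\!E\,dt
+\ve^2\|\nabla\bv\|_2\Big(\int\!E^2dt\Big)^{1/2}
\lesssim\ve^2U+\ve^{3/2}dU\,.$$
The second term of (\ref{green}) is $O(U/r_1)$. This is seen by substituting
$s\dv\bv={\cal R}-\dv\bj_{\rm s}-\bv\cdot\nabla s$ and integrating the
divergence by parts.

In the boundary terms, $r(\eta\,\partial_r\bxi-\Pi\bnu)$ is $O(\ve)$ and has
angular mean $2\eta(\Phi'-\lambda{\sf R}\Phi)+O(\ve^2)$. By the trace
inequality, $\bv-\langle\bv\rangle_r$ has root mean square $O(dU)$ on either
circle. With (\ref{ends}) and (\ref{ode}), the boundary terms therefore equal
$4\pi\eta\,\bar\bv\cdot\Gamma\coth(\Gamma\ell)\bee+O(\ve U\Delta)$. We
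conclude that
$$-I=4\pi\eta\,\bar\bv\cdot\Gamma\coth(\Gamma\ell)\,\bee+O(\ve U\Delta)\,.$$

\medskip\noindent{\bf The force formula.}
The derivative of $\Gamma\coth(\Gamma\ell)$ with respect to $\ell$ is bounded
by $\ell^{-2}$, so replacing $\ell$ by $L$ costs $O(\ve^2U|\ln\ve|)$.
Substitute in (\ref{flux}) and take $\bee$ along $\bar\bv$. The entropy
relation (\ref{osw}) then gives $d^2\lesssim\ve+\ve d\,|\ln\ve|^{1/2}$. Hence
$d\lesssim\ve^{1/2}$, and $\Delta\lesssim|\ve\ln\ve|^{1/2}$. This proves that
\emph{for every steady flow satisfying {\rm(i)--(iv)} and {\rm(\ref{nondeg})},
with $\ve$ sufficiently small,}
\be\boxed{\begin{aligned}
\bF={}&\sum_S\C^S\,\bar\bn_S\times\bz+\tfrac12(Q_1+Q_2)\,\bar\bv\times\bz
+4\pi\eta\,\Gamma\coth(\Gamma L)\,\bar\bv\\
&+O\big(U\ve^{3/2}|\ln\ve|^{1/2}\big)\,,
\end{aligned}}\label{main}\fe
\emph{with ${\sf Q}$ and $\Gamma$ given by {\rm(\ref{coef})--(\ref{Gpure})}.}

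The last displayed term is of exact order $\ve U$, so it dominates the error.
At $w=0$ it reduces to the known drag $4\pi\eta\bar\bv/L$. When
$\|\Gamma\|L\gg1$ it saturates at $4\pi\eta\Gamma\bar\bv$.

Let $Z_1,Z_2$ be the eigenvalues of $4\pi\eta\Gamma\coth(\Gamma L)$, and let
$\alpha$ be the angle from the first eigenvector to $\bar\bv$. To the
accuracy of (\ref{main}), the normal circulations for which (\ref{clp}) gives
the correct force transverse to $\bar\bv$ are those satisfying
\be \sum_N\C^N\bar n_N=\tfrac12(Q_1+Q_2)-\tfrac12(Z_2-Z_1)\sin2\alpha\,.
\label{circ}\fe

\section{Application to the Andreev--Bashkin and Landau models}

We pass to Newtonian notation for superfluid $^4$He, with velocity
circulation $\kappa$, superfluid and normal densities
$\rho_{\rm S},\rho_{\rm N}$, and asymptotic velocities
$\bar\bv_{\rm S},\bar\bv_{\rm N}$. Derivatives with respect to the speed
$v_{\rm S}$ are taken at $\bv_{\rm N}=0$, holding fixed the temperature, the
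$^3$He chemical potential and the superfluid Bernoulli constant.

Consider first a mixture with normal $^3$He~\cite{AB} at finite temperature.
Let $n_3$ and $\rho_3$ be the $^3$He number and mass densities. The $^4$He
mass current is
$\rho_{\rm S}\bv_{\rm S}+(\rho_{\rm N}-\rho_3)\bv_{\rm N}$, and
${\sf Q}=-\kappa(\rho_{\rm N}-\rho_3){\bf 1}+O(w^2)$. The first two terms of
(\ref{main}) therefore combine into the superfluid Magnus force. The matrix
$G$ has rank one: $G=kk^{\sf T}/D_*$, where $k=(n_3,-s)$ and
$$D_*=n_3^2D_{\rm ss}-2n_3sD_{{\rm s}3}+s^2D_{33}\,.$$
In axes along and across the counterflow, the force to the accuracy of
(\ref{main}) is
\begin{gather}
\bF=\kappa\rho_{\rm S}\,\bar\bv_{\rm S}\times\bz+4\pi\eta\,
{\rm diag}\big(\gamma\coth\gamma L\,,\ \sqrt3\gamma\coth\sqrt3\gamma L\big)\,
\bar\bv_{\rm N}\,,\nonumber\\
4\pi\eta\gamma=\frac{|\kappa|\,s\,n_3}2\,\sqrt{\frac\eta{D_*}}\;
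\Big|\frac{\partial\ln(s/n_3)}{\partial v_{\rm S}}\Big|\,.\label{mix}
\end{gather}
The limiting coefficients are of first order in the counterflow and stand in
the ratio $1:\sqrt3$. They arise because the vortex carries a dipole of
entropy per $^3$He atom, which has to be maintained by diffusion as normal
fluid streams past. Oblique drift meets a transverse force of the same order.

In the Landau model~\cite{Khal} there is no solute, and
$\bT=(\rho_{\rm N}/s)(\bv_{\rm N}-\bv_{\rm S})$. Hence
$${\sf Q}=-\kappa\rho_{\rm N}\,{\rm diag}(1+\Lambda,1)\,,\qquad
\Lambda=\frac{\partial\ln(\rho_{\rm N}/s)}{\partial\ln v_{\rm S}}\,,$$
and (\ref{main}) becomes
\begin{gather}
\bF=\kappa\rho_{\rm S}\,\bar\bv_{\rm S}\times\bz
-\tfrac12\kappa\rho_{\rm N}\Lambda\,\bar\bv_{\rm N}\times\bz
+4\pi\eta\gamma\coth(\gamma L)\,\bar\bv_{\rm N}\,,\nonumber\\
4\pi\eta\gamma=\frac{|\kappa\rho_{\rm N}\Lambda|}{2\sqrt2}\,.\label{landau}
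\end{gather}
The second term is an Iordanskii force that survives as $U\to0$. In that
limit the drag is $1/\sqrt2$ times as large, and to leading order neither
involves a transport coefficient.

The coefficient $\Lambda$ does not vanish in general. For a low temperature
phonon gas with sound speed $c_1$ one has
$\rho_{\rm N}/s=T/(c_1^2-v_{\rm S}^2)$. Bernoulli's law gives
$\delta\rho/\rho=-v_{\rm S}^2/2c_1^2$, so that to leading order
$$\Lambda=2\Big(1+\frac{d\ln c_1}{d\ln\rho}\Big)\frac{v_{\rm S}^2}{c_1^2}\,.$$
There is no conflict with the scattering calculations~\cite{SS}, which relate
the force to the normal velocity next to the core rather than at infinity.

In summary, the normal circulation left free in (\ref{clp}) is fixed for slow
drift by bulk properties of the fluid, and the value of~\cite{TAN} is
generically recovered in the limit only when there is no counterflow.
Saturation of the drag requires $\gamma L\gg1$, which is demanding for weak
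counterflow, but (\ref{main}) also covers the crossover. The analysis does
not include charged constituents or dissipative corrections to the superfluid
equations. For strong counterflow it gives only the lower bound (\ref{pos}).
Proving the existence of steady flows that obey (i)--(iv) remains an open
problem.

\end{document}
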